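# The approximation threshold of Robust k-Median is ln m / ln ln m

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Chalermsook, Mehlhorn and Neumann proved that Robust $k$-Median with $m$ client groups is $\Omega(\log m/\log\log m)$-hard to approximate unless NP has subexponential-time algorithms. We determine the exact threshold, assuming only P ≠ NP. Approximation within $(1-\varepsilon)\ln m/\ln\ln m$ is NP-hard, even on uniform and line metrics. Conversely, a deterministic polynomial-time algorithm achieves $(1+o(1))\ln m/\ln\ln m$ in every metric. The threshold is the same for socially fair $k$-means and for every fixed integer power of the distance. Under stronger standard assumptions, we also determine the second-order term and the time needed to go below the threshold.

## 1. Introduction

An instance consists of clients $\mathcal C$ and candidate centers $\mathcal F$ in a finite rational metric $d$, an integer $1\le k\le|\mathcal F|$, and $m$ *groups*, given by weights $w_1,\dots,w_m:\mathcal C\to\mathbb Q_{\ge0}$. Fix an integer $p\ge1$. The task is to choose $F\subseteq\mathcal F$ with $|F|=k$ minimizing
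$$\operatorname{cost}(F)=\max_{j\in[m]}\ \sum_{u\in\mathcal C}w_j(u)\,d(u,F)^p .$$
Robust $k$-Median is the case $p=1$ and $\mathcal C=\mathcal F$, with $0/1$ weights. The weighted problems with $p=1$ and $p=2$ are also called socially fair $k$-median and $k$-means.

Let $N$ be the input length, and put
$$L=\frac{\ln m}{\ln\ln m},\qquad \Lambda=\frac{\ln m}{\ln L}=\frac{\ln m}{\ln\ln m-\ln\ln\ln m}=(1+o(1))L .$$
All approximation ratios refer to sufficiently large $m$, and all algorithms are deterministic.

### Previous results

**Algorithms.** Anthony, Goyal, Gupta and Nagarajan [AGGN] introduced the problem and gave a logarithmic approximation. The best polynomial-time ratio we know of is $e^{O(p)}L$, due to Makarychev and Vakilian [MV]. Constant ratios are possible with running times that depend exponentially on $k$ [GJ] or on $m$ [GSV].

**Hardness.** The best lower bound we know of is that of Bhattacharya et al. [BCMN]. It is $\Omega(L)$ with an unspecified constant, holds on uniform and line metrics, and assumes $\mathrm{NP}\not\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.

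The weighted uniform-metric case is the Min-Max Selecting Items problem. Under P ≠ NP it was known to have no constant-factor approximation [KKZ]. Doerr [Doe] gave an $O(L)$-approximation for it.

### New results

The following theorems hold for every fixed integer $p\ge1$.

**Theorem 1 (hardness).** Restrict to $0/1$ weights, to $\mathcal C=\mathcal F$, and to either uniform metrics or line metrics.

* (a) For every $\varepsilon>0$, approximation within $(1-\varepsilon)L$ is NP-hard.
* (b) There is a constant $c$ such that no polynomial-time algorithm has ratio $(1-c/\ln\ln m)\Lambda$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.

**Theorem 2 (algorithm).** For arbitrary metrics, weights and candidate sets, there is a polynomial-time algorithm with ratio
$$\bigl(1+O_p(1/\ln\ln m)\bigr)\Lambda=(1+o(1))L .$$

**Theorem 3 (time versus ratio).** Fix $0<\alpha<1$.

* (a) On arbitrary instances, ratio $(1-\alpha+o(1))L$ is achievable in time $N^{O(m^\alpha)}$.
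* (b) Assume the Exponential Time Hypothesis (ETH). For $0<\beta<\alpha$, ratio $(1-\alpha)L$ is not achievable in time $N^{O(m^\beta)}$, even under the restrictions of Theorem 1.

Theorem 1(a) strengthens the main theorem of [BCMN] in two ways: the assumption becomes P ≠ NP, and the constant becomes 1. Theorem 2 shows that this constant is optimal, and replaces the factor $e^{O(p)}$ of [MV] by $1+o(1)$ for fixed $p$. Since $\Lambda/L-1\sim\ln\ln\ln m/\ln\ln m$, Theorems 1(b) and 2 also agree in the second-order term.

### Ideas and credit

The reduction follows [BCMN] in letting unopened points encode labels. It uses their variant of the partition systems of [LY, Fei]. We replace their multi-prover system by few, almost pairwise independent tuples of edges of a two-prover game. This adapts Moshkovitz's agreement soundness [Mos] and the expander degree reduction of [MR]. Theorem 3 is an analogue of the Set Cover trade-off in [CKW, CKL].

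The algorithm uses the filtering of [CGTS], as does [MV]. It also uses round-or-cut [CFLP] and pessimistic estimators [Rag].

The new step concerns the surplus centers that remain after filtering. Closing a center and sending its clients to the nearest remaining one can lose a factor $2^p$. We therefore also allow two centers to be replaced by one new center. Clique inequalities guarantee many such moves, each of which is charged essentially at most the optimum in every group. The other constant-factor losses affect only expectations and additive terms, so they do not change the leading constant.

## 2. Hardness

### 2.1 Tools

A *Label Cover* instance is a bipartite multigraph $(A,B,E)$ with labels $\Sigma$, colors $\Gamma$, and a map $\pi_e:\Sigma\to\Gamma$ for each edge. An assignment $\sigma$ gives labels to $A$ and colors to $B$. It satisfies $e=(a,b)$ if $\pi_e(\sigma(a))=\sigma(b)$. The *value* is the largest fraction of edges satisfied by an assignment. We write $a_e$ for the left endpoint of $e$, and $E_b$ for the set of edges at $b$.

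We use four known results.

**Fact A** ([DS, Corollary 1.4]). For every constant $c$, it is NP-hard to distinguish value $1$ from value at most $(\log n)^{-c}$ for Label Cover instances of size $n$ with alphabets of size at most $n$. Here edges may be weighted and the maps may be partial.

**Fact B** ([MR]). For every constant $c$, 3SAT instances of size $n$ reduce in time $2^{\operatorname{polylog}n}$ to biregular Label Cover instances with $n^{1+o(1)}$ edges and alphabets of size $2^{\operatorname{polylog}n}$. The value is $1$ for satisfiable formulas and at most $(\log n)^{-c}$ otherwise.

**Fact C** ([NSS]). For $r\le|\Gamma|$, one can construct $e^{O(r)}\log|\Gamma|$ functions $\Gamma\to[r]$, in time $e^{O(r)}\operatorname{poly}|\Gamma|$, such that each set of at most $r$ colors is mapped injectively by one of them.

**Fact D** (explicit expanders). For $0<\delta\le1/2$ there is $\Delta=\delta^{-O(1)}$ with the following property. For every $D\ge1$, one can construct in time $\operatorname{poly}(D,\Delta)$ a $\Delta$-regular multigraph on $D$ vertices whose walk matrix has norm at most $\delta$ on mean-zero vectors. To obtain it, take constant-degree expanders of every order (see, e.g., [Din]), add loops, and take a power.

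We first remove the weights and partial maps in Fact A.

**Lemma 4.** Let $1/\eta$ be a positive integer. A weighted instance with partial maps can be converted into an unweighted, left-regular instance with total maps, in time polynomial in its size and $1/\eta$. Value $1$ is preserved, and value at most $\eta$ becomes value at most $4\eta$.

*Proof.* Delete zero-weight edges and isolated vertices. Normalize the edge weights $\omega(e)$ to sum to $1$, and let $\omega(a)$ be the total weight at $a$.

Put $Q=|E|/\eta$ and replace each $a\in A$ by $\lceil Q\omega(a)\rceil$ clones. Give each clone $Q\omega(e)/\omega(a)$ copies of each edge $e$ at $a$, rounding up or down so that its degree is exactly $Q$.

Fix a coloring of $B$. Let $s(a)$ be the largest weighted fraction of the edges at $a$ that one label satisfies. A clone of $a$ satisfies at most a fraction $s(a)+\eta$ of its edges. The clones of $a$ form at most a fraction $\omega(a)+1/Q$ of all clones. Hence the value increases by at most $2\eta$.

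Next, replace each edge by $1/\eta$ parallel copies. Make each map total by sending its undefined labels to a new color private to that edge. A right vertex with a private color satisfies at most one edge, which is at most a fraction $\eta$ of its edges. So the value increases by at most another $\eta$. Both steps preserve value $1$. ∎

### 2.2 The reduction

**Proposition 5.** Given a left-regular Label Cover instance and an integer $r\ge2$ with $r\le|\Gamma|$, one can construct an instance with $0/1$ weights and $\mathcal C=\mathcal F$, on a uniform or a line metric as desired, such that:

1. $r^r\le m\le |E|\,r^r e^{O(r)}\log|\Gamma|$;
2. if the value is $1$, then $\mathrm{OPT}\le1$;
3. if the value is at most $r^{-8}$, then $\mathrm{OPT}\ge r$.

The running time is polynomial in the size of the Label Cover instance and in $r^r$.

The condition $r\le|\Gamma|$ can always be met by adding unused colors.

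*Proof.* Put $\delta=r^{-8}$. Assume $|\Sigma|\ge2$, duplicating a label if needed. Replace each left vertex by $1/\delta$ clones, each with a copy of all its edges. This preserves the value and left-regularity, and multiplies $|E|$ by $r^8$. Now each left vertex accounts for at most a fraction $\delta$ of any $E_b$.

**Tuples.** Place an expander from Fact D on each set $E_b$, and index the neighbors of each of its vertices by $\mathbb Z_\Delta$. For each $(g,\xi,\zeta)\in E\times\mathbb Z_\Delta^2$, form the tuple $\tau=(e_1,\dots,e_r)$, where $e_s$ is neighbor number $\xi+s\zeta$ of $g$. All edges of a tuple have the same right endpoint. In a random tuple, each $e_s$ is uniform in $E$, so each $a_{e_s}$ is uniform in $A$.

**Hash functions.** Compose each function from Fact C with all $r^r$ maps $[r]\to[r]$, and add the constant function $1$. Call the resulting family $H$. Every map from a set of at most $r$ colors to $[r]$ extends to a member of $H$.

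**The instance.** Let $\mathcal C=\mathcal F=V=A\times\Sigma$ and $k=|V|-|A|$. For each tuple $\tau$ and each $h\in H$, create the group
$$S(\tau,h)=\bigcup_{s=1}^r\{(a_{e_s},\ell):h(\pi_{e_s}(\ell))=s\}.$$
Use either the uniform metric, or place $V$ on consecutive integers so that every block $\{a\}\times\Sigma$ is an interval. Since $\Delta=r^{O(1)}$, claim 1 and the time bound follow.

**Completeness.** Let $\sigma$ satisfy all edges. Open every point except the points $(a,\sigma(a))$. In both metrics, each unopened point has an open point at distance $1$.

Let $\tau$ have right endpoint $b$. The $s$-th set in the union defining $S(\tau,h)$ contains an unopened point only if $s=h(\sigma(b))$, and then it contains exactly one. So every group has cost $1$.

**Soundness.** Suppose the value is at most $\delta$ and $\operatorname{cost}(F)<r$. Each unopened point pays at least $1$, so every group contains fewer than $r$ unopened points.

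Let $X_a=\{\ell:(a,\ell)\notin F\}$. Then $\sum_a|X_a|=|A|$. Every $a$ equals $a_{e_1}$ in some tuple, and the constant function $1$ makes $\{a\}\times\Sigma$ a group. Hence $|X_a|\le r-1$.

Say that $e,e'\in E_b$ *clash* if $a_e=a_{e'}$ or $\pi_e(X_{a_e})\cap\pi_{e'}(X_{a_{e'}})\ne\emptyset$. Choose $g\in E$ uniformly, and choose two independent uniform expander neighbors $e,e'$ of $g$. We claim that
$$\Pr[e,e'\text{ clash}]\le2r^2\delta. \tag{1}$$

Consider a partition of $E_b$ into classes with indicators $\mathbf 1_c$ and densities $\nu_c$. Let $W$ be the walk matrix, and take norms with respect to the uniform probability measure. Given $g\in E_b$, the probability that $e$ and $e'$ lie in the same class is
$$\sum_c\|W\mathbf 1_c\|_2^2\le\sum_c(\nu_c^2+\delta^2\nu_c)\le\max_c\nu_c+\delta. \tag{2}$$

Partitioning by left endpoint gives $\Pr[a_e=a_{e'}]\le2\delta$.

Next fix a labeling $\sigma$ of $A$, and partition by the color $\pi_e(\sigma(a_e))$. The average of $\max_c\nu_c$ over $b$, weighted by $|E_b|$, is the fraction of edges satisfied by $\sigma$ and the best coloring of $B$. It is therefore at most $\delta$. By (2), $e$ and $e'$ receive the same color with probability at most $2\delta$.

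Now choose the labels $\sigma(a)$ independently and uniformly from the sets $X_a$, arbitrarily when $X_a$ is empty. A clashing pair with $a_e\ne a_{e'}$ receives the same color with probability at least $(r-1)^{-2}$. So such pairs have total probability at most $2(r-1)^2\delta$. This proves (1).

For $s\ne s'$, the map $(\xi,\zeta)\mapsto(\xi+s\zeta,\xi+s'\zeta)$ on $\mathbb Z_\Delta^2$ has fibers of size at most $\gcd(|s-s'|,\Delta)\le r$. Thus, in a random tuple, $e_s$ and $e_{s'}$ clash with probability at most $2r^3\delta$. By a union bound, the tuple contains a clash with probability at most $r^5\delta$.

Let $Y(\tau)=\sum_s|X_{a_{e_s}}|$. Then $\mathbb E\,Y=r$ and $Y\le r^2$. If every clash-free tuple had $Y\le r-1$, we would get
$$r=\mathbb E\,Y\le r-1+r^7\delta<r .$$
So some clash-free tuple $\tau$ has $Y(\tau)\ge r$.

Choose $r$ distinct unopened points $(a_{e_s},\ell)$ from this tuple. They give at most $r$ colors $\pi_{e_s}(\ell)$. As there is no clash, each of these colors comes from only one index $s$. Some $h\in H$ maps each of these colors to its index. Then $S(\tau,h)$ contains all $r$ points, a contradiction. ∎

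### 2.3 Choosing the parameters

Below, $r\le\lceil\ln n\rceil$ for large $n$, so $4(\log n)^{-9}\le r^{-8}$. Combining Fact A with $c=9$, Lemma 4 with $\eta=r^{-8}/4$, and Proposition 5 gives a gap of $1$ versus $r$ with
$$\ln m\le C_0\ln n+r\ln r+O(r), \tag{3}$$
where $C_0$ is an absolute constant.

**Proof of Theorem 1(a).** Take $r=\lceil C\ln n/\ln\ln n\rceil$ for a constant $C$. Then $r^r=n^{C+o(1)}$, so the reduction runs in polynomial time. By (3), $\ln m\le(C+C_0+o(1))\ln n$. Since $x/\ln x$ is increasing for $x>e$,
$$L\le(1+C_0/C+o(1))\,r .$$
For $C>C_0/\varepsilon$ and large $n$, this gives $(1-\varepsilon)L<r$. ∎

**Proof of Theorem 1(b).** Take $r=\lceil\ln n\rceil$. The reduction takes time $n^{O(\log\log n)}$, and (3) gives $\ln m\le r(\ln r+O(1))$. Either $r\ge\Lambda$, or $r<\Lambda\le2L$. In the second case,
$$r\ge\frac{\ln m}{\ln L+O(1)}=\bigl(1-O(1/\ln\ln m)\bigr)\Lambda .$$
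So $r>(1-c/\ln\ln m)\Lambda$ for a suitable constant $c$. ∎

**Proof of Theorem 3(b).** Choose $C>0$ with $1/\alpha<1+C<1/\beta$. Apply Fact B with $c=9$, and then Proposition 5 with $r=\lceil C\ln n/\ln\ln n\rceil$. We get $m\le n^{1+C+o(1)}$ and $N\le2^{\operatorname{polylog}n}$. Therefore
$$(1-\alpha)L\le(1-\alpha)(1+1/C+o(1))\,r<r .$$
The assumed algorithm would decide 3SAT in time $2^{n^{(1+C)\beta+o(1)}}$. Since $(1+C)\beta<1$, this contradicts ETH, by the sparsification lemma [IPZ]. ∎

## 3. The algorithm

It suffices to open at most $k$ centers. The case $\mathrm{OPT}=0$ is easy: all clients with positive weight must be centers.

Otherwise, OPT lies between the least positive value of $w_j(u)d(u,i)^p$ and the sum of all these values. By trying a geometric grid, we may assume that we know $z$ with
$$\mathrm{OPT}\le z\le(1+1/m)\,\mathrm{OPT}.$$
We stop each run at the time bound for a correct guess, and return the best feasible solution found.

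We use integer parameters $K\ge1$, $q\in[\ln\ln m,\,2\ln\ln m]$ and $\theta\in[L,2L]$. Here $K$ is a constant, and $K=1$ for Theorem 2. Put
$$\kappa=32K,\qquad M=\kappa(2q+1).$$

Consider the standard linear program in variables $x_{ui}$ and $y_i$, for $u\in\mathcal C$ and $i\in\mathcal F$:
$$\sum_i x_{ui}=1,\quad 0\le x_{ui}\le y_i\le1,\quad \sum_i y_i\le k,\quad \sum_{u,i}w_j(u)\,d(u,i)^p\,x_{ui}\le z\ \ (j\in[m]). \tag{LP}$$
For the analysis, fix an optimal solution $F^*$. Let $\phi(u)$ be a nearest center to $u$ in $F^*$, and let $(x^*,y^*)$ be the corresponding integral solution of (LP).

Given a rational solution $(x,y)$ of (LP), we will either round it or find an inequality that it violates and $(x^*,y^*)$ satisfies.

### 3.1 Representatives and charges

Let $R_u=\bigl(\sum_i x_{ui}\,d(u,i)^p\bigr)^{1/p}$, so that $\sum_u w_j(u)R_u^p\le z$ for all $j$. Comparisons involving $R_u$ are made exactly by taking $p$-th powers.

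Scan the clients in nondecreasing order of $R_u$. If an earlier representative $v$ has $d(u,v)\le MR_u$, set $\rho(u)=v$. Otherwise make $u$ a *representative* and set $\rho(u)=u$. Let $P$ be the set of representatives. Then
$$d(u,\rho(u))\le MR_u,\qquad R_{\rho(u)}\le R_u,\qquad d(v,v')>M\max(R_v,R_{v'})\ \text{ for distinct }v,v'\in P. \tag{4}$$

For $v\in P$, let $\operatorname{home}(v)$ be a nearest candidate center, so $d(v,\operatorname{home}(v))\le R_v$. Let
$$B_v=\{i\in\mathcal F:d(v,i)\le\kappa R_v\}.$$
These sets are pairwise disjoint by (4). Markov's inequality gives
$$\sum_{i\notin B_v}x_{vi}\le1/\kappa. \tag{5}$$
If $R_v=0$, the left side of (5) is $0$.

Write $s_+=\max(s,0)$. Define the *charge* to group $j$ for sending $v\in P$ to $i\in\mathcal F$ by
$$c_j(v,i)=\frac1z\sum_{u:\rho(u)=v}w_j(u)\,\bigl(d(v,i)-d(u,v)\bigr)_+^p .$$
For every $j$,
$$\sum_{v\in P}\sum_i x_{vi}\,c_j(v,i)\le\frac1z\sum_u w_j(u)R_{\rho(u)}^p\le1. \tag{6}$$
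The triangle inequality gives $d(v,\phi(v))-d(u,v)\le d(u,F^*)$, so also
$$\sum_{v\in P}c_j(v,\phi(v))\le\mathrm{OPT}/z\le1. \tag{7}$$
Subtracting $d(u,v)$ in the definition is what makes (7) hold with no constant-factor loss. The next lemma shows that this costs only an additive term.

**Lemma 6.** Let $F\subseteq\mathcal F$, $P'\subseteq P$ and $\iota:P'\to\mathcal F$. Suppose that

* $\operatorname{home}(v)\in F$ for all $v\in P\setminus P'$;
* $d(v,F)\le(1+1/q)\,d(v,\iota(v))$ for all $v\in P'$;
* $\sum_{v\in P'}c_j(v,\iota(v))\le\lambda$ for all $j$.

Then $\operatorname{cost}(F)\le z\bigl((1+1/q)\lambda^{1/p}+3M\bigr)^p$.

*Proof.* Let $u$ be a client and $v=\rho(u)$. If $v\notin P'$, then $d(u,F)\le MR_u+R_v\le3MR_u$. If $v\in P'$, then
$$d(u,F)\le d(u,v)+(1+1/q)\,d(v,\iota(v))\le(1+1/q)\bigl(d(v,\iota(v))-d(u,v)\bigr)_++3MR_u .$$
Apply Minkowski's inequality in the $w_j$-weighted $\ell_p$ norm. ∎

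Put $t=|P|-k$. If $t\le0$, open all homes and apply Lemma 6 with $P'=\emptyset$. From now on $t\ge1$, and we must save $t$ centers.

### 3.2 Many cheap moves, or a violated inequality

There are two kinds of *moves*. Each has a *site* $i\in\mathcal F$, and each saves one center.

* A **transfer** has a site $i\in B_v$ and removes one representative $u\ne v$. We call $v$ its *anchor*; the home of $v$ will serve $u$. Its charge to group $j$ is $c_j(u,i)$.
* A **merge** has a site $i$ outside all the sets $B_v$. It removes two distinct representatives $u,u'$ and opens $i$. Its charge to group $j$ is $c_j(u,i)+c_j(u',i)$.

Write $c_j(\mu)$ for the charge of a move $\mu$.

**Lemma 7.** In polynomial time one can find one of the following.

(i) An inequality of the form $x_{vi}\le0$ or $\sum_{v\in I}x_{vi}\le y_i$ that $(x,y)$ violates and $(x^*,y^*)$ satisfies.

(ii) A set of moves with weights $f_\mu>0$ such that:

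* (M1) $\sum_\mu f_\mu\ge t$;
* (M2) $c_j(\mu)\le1$ for all $j$ and $\mu$;
* (M3) $\sum_\mu f_\mu c_j(\mu)\le2$ for all $j$;
* (M4) the moves that remove any given representative have total weight at most $2/\kappa$.

*Proof.* Suppose $x_{vi}>0$ and $c_j(v,i)>1$ for some $v\in P$, $i$ and $j$. By (7), $\phi(v)\ne i$, so we return the inequality $x_{vi}\le0$. Otherwise, treat each site $i$ separately.

*Case 1: $i\in B_v$ for some $v$.* For each $u\in P\setminus\{v\}$ with $x_{ui}>0$, create the transfer at $i$ that removes $u$, with weight $x_{ui}$. Its charges are at most $1$.

*Case 2: $i$ lies in no $B_v$.* Call distinct $u,u'\in P$ *compatible* if $c_j(u,i)+c_j(u',i)\le1$ for all $j$. Start with residuals $s_u=x_{ui}$, and process each compatible pair once. If $\gamma=\min(s_u,s_{u'})$ is positive, create the merge of $u,u'$ at $i$ with weight $2\gamma$, and subtract $\gamma$ from both residuals.

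At the end, the set $I=\{u\in P:s_u>0\}$ contains no compatible pair. By (7), any two representatives that $\phi$ sends to $i$ are compatible. Hence $(x^*,y^*)$ satisfies
$$\sum_{u\in I}x_{ui}\le y_i .$$
If $(x,y)$ violates this inequality, return it. Otherwise the final residuals sum to at most $y_i$.

Suppose no inequality is returned. Then (M2) holds by construction. In both cases, the moves at $i$ have total weight at least $\sum_{u\in P}x_{ui}-y_i$. Summing over $i$ gives total weight at least $|P|-k$, which is (M1).

Finally, the moves at $i$ that remove $u$ have total weight at most $2x_{ui}$, and there are none if $i\in B_u$. So (M3) follows from (6), and (M4) follows from (5). ∎

### 3.3 Selecting moves

Call a set $\mathcal M$ of moves *consistent* if no representative is removed twice and no anchor of a move in $\mathcal M$ is removed. Subsets of consistent sets are consistent. The *load* of group $j$ is $\ell_j(\mathcal M)=\sum_{\mu\in\mathcal M}c_j(\mu)$.

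**Lemma 8.** Given outcome (ii) of Lemma 7, one can find in polynomial time a consistent set $\mathcal M$ of $Kt$ moves with
$$\sum_{j=1}^m\theta^{\ell_j(\mathcal M)}\le m\,e^{16K\theta}. \tag{8}$$

*Proof.* For $Z\subseteq P$, say that a move *survives* if the representatives it removes lie in $Z$ and its anchor, if any, lies outside $Z$. For uniformly random $Z$, each move survives with probability $1/4$. By conditional expectations, find $Z$ whose surviving moves have weight at least $t/4$. Discard the other moves.

We choose $Kt$ moves one at a time. A surviving move is *available* if none of the representatives it removes has already been removed. At most $2Kt$ representatives are ever removed. By (M4), the available moves therefore always have weight at least
$$\frac t4-2Kt\cdot\frac2\kappa=\frac t8 .$$

For the current set $\mathcal M$, define
$$\Phi=\sum_j\prod_{\mu\in\mathcal M}\bigl(1+\theta c_j(\mu)\bigr).$$
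Initially $\Phi=m$. Suppose an available move is drawn with probability proportional to its weight. By (M3), its expected charge to each group is at most $16/t$. So some available move multiplies $\Phi$ by at most $1+16\theta/t$, and we choose such a move.

After $Kt$ steps, $\mathcal M$ is consistent and $\Phi\le me^{16K\theta}$. By convexity, $\theta^c\le1+\theta c$ for $0\le c\le1$. Together with (M2), this gives (8). ∎

**Lemma 9.** A consistent set of $t$ moves with all loads at most $\lambda$ yields a set $F$ with $|F|\le k$ and
$$\operatorname{cost}(F)\le z\bigl((1+1/q)\lambda^{1/p}+3M\bigr)^p. \tag{9}$$

*Proof.* Let $P'$ be the set of removed representatives, and let $\iota(u)$ be the site of the move that removes $u$. Open the homes of $P\setminus P'$ and the sites of the merges. Each move saves one center, so $|F|\le|P|-t=k$.

Only the second hypothesis of Lemma 6 needs checking. It is immediate for merges. Consider a transfer that removes $u$, with anchor $v$ and site $i\in B_v$. By (4),
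$$d(u,i)\ge(M-\kappa)R_v=2q\kappa R_v\ge2q\,d(v,i).$$
The home of $v$ is open, and it is no farther from $v$ than $i$ is. Hence
$$d(u,F)\le d(u,i)+2d(v,i)\le(1+1/q)\,d(u,i).\qquad∎$$

### 3.4 Proof of Theorem 2

Take $K=1$. By (8), every load is at most
$$\frac{\ln m+16\theta}{\ln\theta}\le\Bigl(1+\frac{32}{\ln\ln m}\Bigr)\Lambda .$$
We have $1/q\le1/\ln\ln m$ and $M=O(\ln\ln m)$. For fixed $p$, it follows that $M/\Lambda^{1/p}=o(1/\ln\ln m)$. So (9) gives
$$\operatorname{cost}(F)\le\bigl(1+O_p(1/\ln\ln m)\bigr)\Lambda\cdot\mathrm{OPT}. \tag{10}$$

It remains to find a point $(x,y)$ at which the rounding succeeds. Let $\mathcal Q$ be the polytope defined by (LP) and by all inequalities of the two forms in Lemma 7(i) that $(x^*,y^*)$ satisfies. It is nonempty, and each defining inequality has polynomial encoding length. The algorithm does not need to know $\mathcal Q$ explicitly.

Given any rational $(x,y)$, our procedure first checks (LP) and then carries out Sections 3.1–3.3. It returns either a violated defining inequality of $\mathcal Q$, or a solution satisfying (10).

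Given a separation oracle and a bound on the encoding length of the defining inequalities, the ellipsoid method finds a point of a nonempty rational polytope in oracle-polynomial time. The polytope need not be full-dimensional [GLS, Theorem 6.4.1].

Run this method with our procedure as the oracle, and stop as soon as the procedure returns a solution. Until then, all its answers are valid separation answers for $\mathcal Q$. So after polynomially many steps we have either a solution or a point of $\mathcal Q$. At a point of $\mathcal Q$, the procedure cannot return a violated inequality, so it returns a solution. ∎

### 3.5 Proof of Theorem 3(a)

Use the same ellipsoid argument with $K=\lceil2/(1-\alpha)\rceil$, and change the rounding as follows.

**Case $1\le t\le m^\alpha$.** Enumerate all $P'\subseteq P$ with $|P'|\le2t$ and all maps $\iota:P'\to\mathcal F$. This takes time $N^{O(m^\alpha)}$. Look for a pair satisfying
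$$|P'|-|\iota(P')|\ge t\qquad\text{and}\qquad\sum_{v\in P'}c_j(v,\iota(v))\le1\ \text{ for all }j .$$

Such a pair exists. Choose one leader in each nonempty fiber of $\phi|_P$. There are at most $k$ leaders, so there are at least $t$ other representatives. Let $P'$ consist of $t$ of these together with their leaders, and let $\iota=\phi|_{P'}$. The charge bound follows from (7).

Open $\iota(P')$ and the homes of $P\setminus P'$. This uses at most $k$ centers. By Lemma 6, the cost is at most $(3M+2)^pz=o(L)\cdot\mathrm{OPT}$.

**Case $t>m^\alpha$.** Apply Lemma 7. If it returns an inequality, pass it to the ellipsoid method. Otherwise, obtain a set $\mathcal M$ of $Kt$ moves from Lemma 8.

Let $J$ consist of the $\min(t,m)$ groups of largest load. For $j\notin J$, (8) gives $t\,\theta^{\ell_j(\mathcal M)}\le me^{16K\theta}$. Hence
$$\ell_j(\mathcal M)\le\lambda:=\frac{(1-\alpha)\ln m+16K\theta}{\ln\theta}=(1-\alpha+o(1))L .$$

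To handle the groups in $J$, find an optimal vertex of the linear program
$$\max\Bigl\{\sum_\mu\xi_\mu\ :\ \xi\in[0,1]^{\mathcal M},\ \ \sum_\mu c_j(\mu)\,\xi_\mu\le\frac2K\,\ell_j(\mathcal M)\ \ (j\in J)\Bigr\}.$$
The constant vector $2/K$ is feasible, so the optimum is at least $2t$. A vertex has at most $|J|\le t$ fractional coordinates. Thus at least $t$ coordinates equal $1$, and we keep $t$ of the corresponding moves.

By (8), the new load of each $j\in J$ is at most
$$\frac2K\cdot\frac{\ln m+16K\theta}{\ln\theta}\le\lambda .$$
The other loads do not increase. Lemma 9 now gives cost at most $(1-\alpha+o(1))L\cdot\mathrm{OPT}$. ∎
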